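\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\HB}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{assertion}{\indent Assertion}

\title{\bf Stratified-algebraic vector bundles without blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
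Kucharz and Kurdyka proved that a complex or quaternionic vector bundle
on a compact real algebraic variety admits a stratified-algebraic
structure as soon as its underlying real bundle does. We derive this
theorem from linear algebra, the Weierstrass approximation theorem and
the polynomial growth of semialgebraic functions. We also give short
proofs of their theorems on adapted bundles, on homotopy spheres and on
products of homotopy spheres. The last of these is obtained for real
bundles as well, a case they left open.

\medskip\noindent\textbf{Key words.} Real algebraic variety,
stratified-algebraic vector bundle, regulous map, approximate frame.

\smallskip\noindent\textbf{Mathematics subject classification (2020).}
14P25, 14P10, 19A49.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec-1}

Stratified-algebraic vector bundles, also known as regulous vector
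bundles \cite{KZ}, were introduced by Kucharz and Kurdyka \cite{KK}. The
central theorem of their paper says that whether a topological bundle is
isomorphic to such a bundle depends only on its underlying real bundle.
Our purpose is to prove this theorem by elementary means, and then to
simplify its main applications.

Real algebraic varieties are affine in the sense of \cite{BCR}. They may
be singular or reducible, and a Zariski locally closed subset of such a
variety is again one. We realize a variety as an algebraic subset of
some $\R^N$ whenever we speak of polynomials on it. Topological terms
without the word ``Zariski'' concern the Euclidean topology. A
\emph{stratification} of a variety is a partition into finitely many
Zariski locally closed subsets, the \emph{strata}.

The letter $\F$ denotes one of $\R$, $\CB$, $\HB$, and
$d(\F)=\dim_\R\F$. Scalars act on the left, and $\F^n$ carries the inner
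product $\langle u,v\rangle=\sum u_i\bar v_i$. The rank of a vector
bundle is only required to be locally constant. For a subbundle $\xi$ of
$X\times\F^n$, we write $\xi_x\subseteq\F^n$ for the fiber over $x$ and
$P_\xi(x)$ for the orthogonal projection of $\F^n$ onto $\xi_x$. Recall
that a family of subspaces $(\xi_x)_{x\in X}$ is a topological (resp.\
algebraic) subbundle precisely when $P_\xi$ is continuous (resp.\
regular), cf.\ \cite[Sections~3.4 and~12.1]{BCR}. On a compact variety,
every topological bundle embeds in some $X\times\F^n$.

Following \cite{KK}, a topological $\F$-vector subbundle of
$X\times\F^n$ is \emph{stratified-algebraic} if it is an algebraic
subbundle over each stratum of some stratification of $X$. A topological
bundle isomorphic to such a subbundle is said to \emph{admit a
stratified-algebraic structure}. The real bundle underlying $\xi$ is
denoted by $\xi_\R$.

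\begin{theorem}[{\cite[Theorem~1.7]{KK}}]\label{th-main}
For a topological $\F$-vector bundle $\xi$ on a compact real algebraic
variety, $\xi$ admits a stratified-algebraic structure if and only if
$\xi_\R$ does.
\end{theorem}

The proof in \cite{KK}, which its authors later called ``rather
involved'' \cite[proof of Theorem~2.2]{KK2}, is the only earlier one
known to us. It is developed in Sections~3--6 of that paper. It uses
Hironaka's resolution of singularities and of points of indeterminacy,
the extension theorem of Koll\'ar and Nowak \cite{KN}, Swan's theorem on
projective modules over dense subrings \cite{Sw}, transversality and
homotopy extension, with inductions on both rank and dimension. The
later account of the subject in \cite{KZ} is also founded on \cite{KN}.

None of these tools enters our proof of Theorem~\ref{th-main}. The idea
is to give up continuity at first and to keep only a uniform estimate.

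\begin{definition}\label{def-frame}
Let $\xi$ be a topological $\F$-vector subbundle of $X\times\F^n$, let
$S\subseteq X$ be Zariski locally closed, and let $\delta>0$. A
\emph{$\delta$-frame} for $\xi$ on $S$ is a sequence of regular maps
$v_1,\ldots,v_k\colon S\to\F^n\setminus\{0\}$, where $k\geq0$, such that
at every point $x$ of $S$ one has $\dim_\F\xi_x=k$, the vectors $v_j(x)$
are pairwise orthogonal, and
\[
\dist(v_j(x),\xi_x)\leq\delta\,|v_j(x)|\qquad(1\leq j\leq k).
\]
\end{definition}

Theorem~\ref{th-main} is contained in the following criterion.

\begin{theorem}\label{th-crit}
Let $X$ be a compact real algebraic variety and $\xi$ a topological
$\F$-vector subbundle of $X\times\F^n$. These three conditions are
equivalent:
\begin{enumerate}[label=\normalfont(\alph*)]
\item $\xi$ admits a stratified-algebraic structure.
\item $\xi_\R$ admits a stratified-algebraic structure.
\item For every $\delta>0$, there is a stratification of $X$ with a
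$\delta$-frame for $\xi$ on each stratum.
\end{enumerate}
\end{theorem}

In (c), frames on different strata need not be related in any way. For
this reason, the passage from (b) to (c) is a dimension count. In the
passage from (c) to (a), continuity is restored in one step, by taking
the image of a product of matrices with one factor for each dimension.

The criterion also gives a direct route to two further results of
\cite{KK}. A smooth bundle on a compact nonsingular variety $X$ is
\emph{adapted} if some smooth section of it is transverse to the zero
section and vanishes along a submanifold smoothly isotopic to a
nonsingular Zariski locally closed subvariety of $X$.

\begin{theorem}[{\cite[Theorems~1.8 and~1.9]{KK}}]\label{th-adapted}
An adapted smooth $\F$-vector bundle $\xi$ on a compact nonsingular real
algebraic variety admits a stratified-algebraic structure in each of the
following cases:
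\begin{enumerate}[label=\normalfont(\roman*)]
\item $\xi$ has rank $1$;
\item $\xi$ has rank $2$, $\F$ is $\R$ or $\CB$, and
$\det\xi=\bigwedge^2\xi$ is adapted.
\end{enumerate}
\end{theorem}

Our last result has a separate short proof.

\begin{theorem}\label{th-spheres}
Let $X_1,\ldots,X_n$ be compact real algebraic varieties, each having
the homotopy type of a sphere. Then, for $\F=\R$, $\CB$ or $\HB$, all
topological $\F$-vector bundles on $X_1\times\cdots\times X_n$ admit a
stratified-algebraic structure.
\end{theorem}

For $n=1$ this is \cite[Theorem~1.3]{KK}. For arbitrary $n$ it
strengthens \cite[Theorem~1.10]{KK}, which is proved there by means of
algebraic cycles and Chern classes and which, for a real bundle $\xi$,
gives the conclusion only for $\xi\oplus\xi$. Whether it holds for $\xi$
itself is asked in \cite[Section~1]{KK}, even for tori; we are not aware
of an earlier answer. The other two results announced in \cite{KK},
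Theorems~1.5 and~1.6, concern a single stratification or multiblowup
that serves all bundles at once. They are neither used nor reproved
here.

Section~\ref{sec-2} contains three short lemmas, and
Section~\ref{sec-3} completes the proof of Theorems~\ref{th-main}
and~\ref{th-crit}. Theorems~\ref{th-adapted} and~\ref{th-spheres} are
proved in Sections~\ref{sec-4} and~\ref{sec-5}. No result of \cite{KK}
is assumed. Ideas taken from that paper or from elsewhere are indicated
where they occur.

\section{Stratawise regular maps}\label{sec-2}

In this section $X$ is any real algebraic variety. The norm $\|\cdot\|$
of a linear map is its operator norm.

Call a map on $X$ \emph{stratawise regular} if it is regular on each
stratum of some stratification. \emph{Continuity is not required.} The
continuous stratawise regular maps are the \emph{stratified-regular}
maps of \cite{KK}. By refining stratifications, one sees that sums,
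products and composites of stratawise regular maps are stratawise
regular. So is a map assembled from finitely many of them by cases,
according to which of finitely many stratawise regular functions vanish.

The first lemma is the usual filtration argument, cf.\
\cite[Proposition~2.2]{KK}.

\begin{lemma}\label{lem-filt}
If $f$ is a stratawise regular map on $X$ and $m=\dim X$, then there are
Zariski closed sets
$\varnothing=X_{-1}\subseteq X_0\subseteq\cdots\subseteq X_m=X$ such
that $f$ is regular on each $X_i\setminus X_{i-1}$.
\end{lemma}

\begin{proof}
Suppose that $X_i$ has been chosen with $\dim X_i\leq i$. Each
irreducible component $V$ of $X_i$ meets some stratum in a Zariski
dense, hence Zariski open, subset $V^0$ of $V$. Let $X_{i-1}$ be the
union of the sets $V\setminus V^0$ and of the intersections of distinct
components. Then $\dim X_{i-1}\leq i-1$, and $f$ is regular on
$X_i\setminus X_{i-1}$.
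\end{proof}

A family $V=(V_x)_{x\in X}$ of subspaces of $\F^n$ will be called
\emph{stratawise regular} if the orthogonal projection $P_V$ is. Thus a
stratified-algebraic bundle is a stratawise regular family for which
$P_V$ is continuous. For $v$ in $\F^n$, let $\pi_v$ be the orthogonal
projection onto $\F v$:
\[
\pi_v(u)=|v|^{-2}\langle u,v\rangle\,v\quad\text{if }v\neq0,
\qquad \pi_0=0.
\]
The map $v\mapsto\pi_v$ is stratawise regular.

\begin{lemma}\label{lem-lin}
The image of a stratawise regular map $R\colon X\to\Hom_\F(\F^p,\F^n)$,
taken pointwise, is a stratawise regular family. Sums, orthogonal
complements and intersections of stratawise regular families are
stratawise regular. Such a family has constant dimension on the strata
of some stratification, and if none of its members is zero, it has a
nowhere zero stratawise regular section.
\end{lemma}

\begin{proof}
Let $e_1,\ldots,e_p$ be the standard basis. The Gram--Schmidt process
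\[
\Pi_0=0,\qquad \Pi_j=\Pi_{j-1}+\pi_{(1-\Pi_{j-1})Re_j}
\]
produces the orthogonal projection $\Pi_p$ onto $\im R$, which is
therefore stratawise regular. Next, $V+W$ is the image of
$(u,w)\mapsto P_Vu+P_Ww$, while $P_{V^\perp}=1-P_V$ and
$V\cap W=(V^\perp+W^\perp)^\perp$. The dimension of $V$ is determined by
the trace of $P_V$. For the section, take at each point the first
nonzero vector among the $P_Ve_j$.
\end{proof}

We need one fact from semialgebraic geometry
\cite[Proposition~2.6.2]{BCR}: \emph{a continuous semialgebraic function
on a closed semialgebraic subset of $\R^M$ is bounded in absolute value
by $C(1+|x|^2)^l$ for some $C>0$ and some positive integer $l$.} It
allows us to damp an extension by a large denominator. This device is
familiar from work on continuous rational functions \cite{FHMM,KN}, but
here only regular maps are involved.

\begin{lemma}\label{lem-ext}
Let $S$ be a Zariski closed subset of a real algebraic variety $U$, and
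let $\varepsilon>0$. Any regular map $f\colon S\to\End_\F(\F^n)$ with
$\|f\|<\varepsilon$ everywhere extends to a regular map on $U$
satisfying the same inequality.
\end{lemma}

\begin{proof}
Realize $U$ as an algebraic subset of $\R^M$, and let $b\geq0$ be a
polynomial with zero set $S$. Write $f=p/q$, where $p$ is a polynomial
map and $q$ is a real polynomial without zeros on $S$. Then
$g=qp/(q^2+b)$ is a regular extension of $f$ to $U$. The set
\[
T=\{x\in U\mid\|g(x)\|\geq\varepsilon\}
\]
is closed, semialgebraic and disjoint from $S$. Applying the fact above
to $\|g\|/(\varepsilon b)$ on $T$, we get an everywhere positive
polynomial $c$ with $\|g\|\leq\varepsilon bc$ on $T$. The map
$g/(1+bc)$ extends $f$, and its norm is less than $\varepsilon$ both on
$T$ and off $T$.
\end{proof}

\section{Approximate frames and vector bundles}\label{sec-3}

In this section $X$ is a compact real algebraic variety of dimension
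$m$, $\xi$ is a topological $\F$-vector subbundle of $X\times\F^n$, and
$P=P_\xi$.

Approximating a matrix function by a polynomial one and passing to the
image is a classical way of producing algebraic bundles, cf.\ \cite{Sw},
\cite[Chapters~12 and~13]{BCR} and \cite[Theorem~4.4]{KK}. To it we add
the following observation: multiplying a matrix on the right does not
change its image unless the rank drops. Hence a bounded right factor may
be discontinuous without harm.

\begin{proposition}\label{prop-glue}
Put $\varepsilon=1/(6m+6)$. Suppose that there is a stratawise regular
map $Q\colon X\to\End_\F(\F^n)$ such that
\[
\|Q(x)-P(x)\|<\varepsilon\quad\text{and}\quad
\rank Q(x)=\dim_\F\xi_x\qquad\text{for all $x$ in $X$.}
\]
Then $\xi$ admits a stratified-algebraic structure.
\end{proposition}

\begin{proof}
We begin with a pointwise estimate.

\begin{assertion}
Let $L=L_0L_1\cdots L_i$, where $0\leq i\leq m$ and
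$\|L_l-P(x)\|\leq3\varepsilon$ for every $l$. Then $P(x)$ maps $\im L$
onto $\xi_x$. In particular, $\rank L\geq\dim_\F\xi_x$.
\end{assertion}

Indeed, $P(x)$ is idempotent and of norm at most $1$, so expanding the
product gives
\[
\|L-P(x)\|\leq(1+3\varepsilon)^{m+1}-1\leq e^{1/2}-1<1.
\]
Thus the endomorphism of $\xi_x$ induced by $P(x)L$ is at distance less
than $1$ from the identity, and is invertible. This proves the
Assertion.

Apply Lemma~\ref{lem-filt} to $Q$ and set $S_i=X_i\setminus X_{i-1}$. By
the Weierstrass theorem, there is a polynomial map
$B\colon X\to\End_\F(\F^n)$ with $\|B-P\|<\varepsilon$. Use
Lemma~\ref{lem-ext}, with the bound $2\varepsilon$, to extend
$(Q-B)|_{S_i}$ to $X\setminus X_{i-1}$, and then add $B$. The result is
a regular map
\[
Q_i\colon X\setminus X_{i-1}\to\End_\F(\F^n)\quad\text{with}\quad
Q_i|_{S_i}=Q|_{S_i}\quad\text{and}\quad\|Q_i-P\|<3\varepsilon .
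\]
For $x$ in $S_i$, define
\[
R(x)=Q_0(x)Q_1(x)\cdots Q_i(x),\qquad \eta_x=\im R(x).
\]
The last factor is $Q(x)$, so $\dim_\F\eta_x\leq\dim_\F\xi_x$. By the
Assertion, $P(x)\colon\eta_x\to\xi_x$ is an isomorphism. The family
$\eta$ is stratawise regular by Lemma~\ref{lem-lin}. It remains to show
that $P_\eta$ is continuous, for then $\eta$ is a stratified-algebraic
bundle and $P\colon\eta\to\xi$ is an isomorphism of bundles.

Let $x_\nu\to a$ in $X$. It is enough to find a subsequence along which
$P_\eta(x_\nu)\to P_\eta(a)$. We may assume that all $x_\nu$ lie in one
set $S_i$. As $X_i$ is closed, $a$ lies in $S_j$ for some $j\leq i$. The
maps $Q_0,\ldots,Q_j$ are defined and continuous at $a$. For
$j<l\leq i$, the sequence $Q_l(x_\nu)$ is bounded, so we may assume that
it has a limit $L_l$, and then $\|L_l-P(a)\|\leq3\varepsilon$. Hence
\[
R(x_\nu)\longrightarrow L=R(a)\,L_{j+1}\cdots L_i .
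\]
Now $\im L\subseteq\eta_a$, while the Assertion gives
$\rank L\geq\dim_\F\xi_a=\dim_\F\eta_a$. Therefore $\im L=\eta_a$.
Choose $w_1,\ldots,w_k$ so that the vectors $Lw_t$ form a basis of
$\eta_a$. For large $\nu$, the vectors $R(x_\nu)w_t$ are independent and
$\dim_\F\eta_{x_\nu}=\dim_\F\xi_{x_\nu}=k$, so they form a basis of
$\eta_{x_\nu}$. Since the bases converge, so do the projections.
\end{proof}

The next proof builds an $\F$-space by choosing real lines one at a time
and taking their $\F$-spans. This idea comes from \cite[Lemma~6.5]{KK},
where each choice requires a blowup in order to be continuous.
Proposition~\ref{prop-glue} removes that requirement.

\begin{proof}[Proof of Theorems~\ref{th-main} and~\ref{th-crit}]
It is clear that (a) implies (b).

Assume (b), and let $0<\delta\leq1$. Choose a stratified-algebraic real
subbundle $\zeta$ of $X\times\R^p$ and an isomorphism $\zeta\to\xi_\R$.
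Composing it with $P_\zeta$, we obtain a continuous map
$A\colon X\to\Hom_\R(\R^p,\F^n)$ such that $A(x)$ maps $\zeta_x$
isomorphically onto $\xi_x$. Since $X$ is compact, after multiplying $A$
by a constant we have $|A(x)w|\geq2|w|$ for all $x$ in $X$ and $w$ in
$\zeta_x$. Let $A'\colon X\to\Hom_\R(\R^p,\F^n)$ be a polynomial map
with $\|A'-A\|\leq\delta$. If $w\in\zeta_x$ and $v=A'(x)w$, then
$|v|\geq|w|$ and
\begin{equation}\label{eq-close}
\dist(v,\xi_x)\leq|v-A(x)w|\leq\delta|w|\leq\delta|v|.
\end{equation}
By Lemma~\ref{lem-lin}, the real subspaces
$V_x=A'(x)\zeta_x=\im A'(x)P_\zeta(x)$ form a stratawise regular family,
and $\dim_\R V_x=d(\F)\dim_\F\xi_x$. Restrict attention to a stratum on
which this dimension is constant, equal to $d(\F)k$ say. Suppose that
$0\leq j<k$ and that stratawise regular sections $v_1,\ldots,v_j$ of $V$
have been chosen. The stratawise regular family of real subspaces
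\[
V\cap(\F v_1+\cdots+\F v_j)^\perp
\]
has dimension at least $d(\F)k-d(\F)j>0$ at every point. By
Lemma~\ref{lem-lin}, it has a nowhere zero stratawise regular section
$v_{j+1}$. After $k$ steps, refine the stratification so that
$v_1,\ldots,v_k$ are regular on the strata. By \eqref{eq-close}, they
form $\delta$-frames. Thus (b) implies (c).

Assume (c). On a stratum with $\delta$-frame $v_1,\ldots,v_k$, set
$Q=\pi_{v_1}+\cdots+\pi_{v_k}$. This defines a stratawise regular map on
$X$, and $Q(x)$ is an orthogonal projection of the same rank as $P(x)$.
Taking traces of $\R$-linear maps, we have $\tr P=\tr Q$, and hence at
each point
\[
\|Q-P\|^2\leq\tr\bigl((Q-P)^2\bigr)=2\tr\bigl((1-P)Q\bigr)
=2d(\F)\sum_{j=1}^k\frac{|v_j-Pv_j|^2}{|v_j|^2}\leq8n\delta^2 .
\]
For small $\delta$, Proposition~\ref{prop-glue} applies and gives (a).
\end{proof}

\section{Adapted vector bundles}\label{sec-4}

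In this section $X\subseteq\R^N$ is a compact nonsingular real algebraic
variety.

From now on we also use the \L ojasiewicz inequality in the following
form \cite[Proposition~2.6.4]{BCR}. \emph{Let $q$ be a continuous
semialgebraic function on a locally closed semialgebraic set $T$, and
let $g$ be a continuous semialgebraic function on
$T\setminus q^{-1}(0)$. Then, for some positive integer $l$, the
function $q^lg$ extended by $0$ is continuous on $T$.}

In the proof below, the first paragraph follows
\cite[Lemmas~6.1 and~6.7]{KK}. The function $p_0$ is the standard one
for exhibiting a closed constructible set as a zero set, cf.\
\cite[Th\'eor\`eme~6.4]{FHMM} and \cite[Section~2]{KZ}.

\begin{lemma}\label{lem-adapted}
Let $\xi$ be an adapted smooth $\F$-vector subbundle of $X\times\F^n$ of
positive rank. There is a compact Zariski locally closed subvariety $Z$
of $X$ with two properties:
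\begin{enumerate}[label=\normalfont(\roman*)]
\item $\xi|_Z$ admits a stratified-algebraic structure.
\item For every $\delta>0$, there is a stratified-regular map
$\sigma\colon X\to\F^n$ such that $\sigma(x)\neq0$ and
$\dist(\sigma(x),\xi_x)\leq\delta|\sigma(x)|$ for all $x$ in
$X\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a transverse section of $\xi$ whose zero locus is isotopic to
a nonsingular Zariski locally closed subvariety $Z$. By the isotopy
extension theorem \cite[Chapter~8, Theorem~1.3]{Hi}, some diffeomorphism
$h$ of $X$, homotopic to the identity, carries $Z$ onto that zero locus.
As $h^*\xi$ is smoothly isomorphic to $\xi$, the section $h^*u$ yields a
transverse smooth section $s\colon X\to\F^n$ of $\xi$ with zero locus
$Z$. In particular, $Z$ is compact. The derivative of $s$ identifies
$\xi_\R|_Z$ with the normal bundle of $Z$, whose fiber at $z$ is
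$T_zX\cap(T_zZ)^\perp$. Both tangent spaces are kernels of polynomial
Jacobian matrices, so the normal bundle is stratified-algebraic by
Lemma~\ref{lem-lin}. Now (i) follows from Theorem~\ref{th-main}.

Let $Y$ be the Zariski closure of $Z$. The set $W=Y\setminus Z$ is
Zariski closed. Let $p_1,\ldots,p_r$ generate the ideal of $Y$, put
$\rho=p_1^2+\cdots+p_r^2$, and let $q\geq0$ be a polynomial with zero
set $W$. By the \L ojasiewicz inequality on $X\setminus Z$, after
replacing $q$ by a power we may assume that $q/\rho$ tends to $0$ at the
points of $W$. Then
\[
p_0=\rho/(\rho+q)\ \text{ on }X\setminus W,\qquad p_0=1\ \text{ on }W
\]
is a stratified-regular function. The map $p=(p_0,\ldots,p_r)$ is smooth
near $Z$ and vanishes exactly on $Z$.

\begin{assertion}
There are continuous maps $a_i\colon X\to\F^n$ and a constant $C$ such
that $s=\sum_{i=0}^rp_ia_i$ and $|p|\leq C|s|$.
\end{assertion}

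By compactness and a partition of unity, the Assertion is local on $X$.
Near a point outside $Z$ it is clear, with $a_i=p_is/|p|^2$. Near a
point of $Z$, nonsingularity implies that some of $p_1,\ldots,p_r$ are
part of a smooth coordinate system on $X$ and have $Z$ as their common
zero set. By transversality, the same holds for the real components of
$s$ in a local trivialization of $\xi$. Hadamard's lemma now expresses
$s$ as a combination of the $p_i$, and each $p_i$ as a combination of
the components of $s$, with smooth coefficients. This proves the
Assertion.

Assume, as we may, that $\delta\leq1$. Put $\sigma=\sum p_ib_i$, where
$b_i$ is a polynomial map close to $a_i$. By the Assertion, we can
achieve $|\sigma-s|\leq\delta|s|/2$ on $X$. Then $|\sigma|\geq|s|/2$ and
$|\sigma-s|\leq\delta|\sigma|$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-adapted}]
Embed $\xi$ smoothly in $X\times\F^n$, and take $Z$ and $\sigma$ as in
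Lemma~\ref{lem-adapted}, with $\delta\leq1/20$. We check condition (c)
of Theorem~\ref{th-crit}. Over $Z$ it holds by that theorem applied to
$\xi|_Z$, so we need frames only over $X\setminus Z$. In case (i),
$\sigma$ itself provides them.

In case (ii), regard vectors as columns and identify $\bigwedge^2\F^n$
with the space of skew-symmetric matrices, by
$u\wedge v=uv^{T}-vu^{T}$. Give this space the Euclidean norm
$|\cdot|$ of the entries. By case (i) and Theorem~\ref{th-crit}, both
applied to $\det\xi$, there is a nowhere zero stratawise regular map
$\omega\colon X\to\bigwedge^2\F^n$ with
$\dist(\omega(x),\bigwedge^2\xi_x)\leq\delta|\omega(x)|$. Put
$\tau=\omega\bar\sigma$. Skew-symmetry gives
$\langle\tau,\sigma\rangle=\bar\sigma^{T}\omega\bar\sigma=0$.

To estimate $\tau$ at a point $x$ of $X\setminus Z$, we may rescale so
that $|\sigma|=|\omega|=1$ there. Let $\sigma_0$ and $\omega_0$ be the
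orthogonal projections of $\sigma$ and $\omega$ onto $\xi_x$ and
$\bigwedge^2\xi_x$. In an orthonormal basis $e_1,e_2$ of $\xi_x$ with
$\sigma_0=|\sigma_0|e_1$, we have $\omega_0=\lambda\,e_1\wedge e_2$,
where $|\lambda|=|\omega_0|/\sqrt2$. Hence
\[
\tau_0=\omega_0\bar\sigma_0=-\lambda|\sigma_0|e_2\in\xi_x,\qquad
|\tau_0|\geq(1-\delta)^2/\sqrt2,\qquad|\tau-\tau_0|\leq2\delta .
\]
It follows that $|\tau|\geq1/2$ and
$\dist(\tau,\xi_x)\leq4\delta|\tau|$. Thus $\sigma,\tau$ is a
$4\delta$-frame on each piece of a finite partition of $X\setminus Z$
into Zariski locally closed sets.
\end{proof}

\section{Vector bundles on products of homotopy spheres}\label{sec-5}

In this section $X$ is a compact real algebraic variety, $\SB^d$ is the
unit sphere in $\R\times\R^d$, and $K_\F$ denotes the Grothendieck group
of topological $\F$-vector bundles.

As in \cite{KK}, we rely on the theorem of Fossum and Swan that
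\emph{all topological $\F$-vector bundles on $\SB^d$ are isomorphic to
algebraic ones}, cf.\ \cite{Fo}, \cite[Theorem~11.1]{Sw} and
\cite[Proposition~12.1.12]{BCR}. We also use the fact that \emph{a
nonempty compact real algebraic variety of dimension $m$ has a nonzero
fundamental class in $H_m(-;\Z/2)$} \cite[Section~11.3]{BCR}.

The next statement is \cite[Theorem~2.5]{KK}, and for nonsingular $X$ it
goes back to \cite{Ku}. From \cite{KK} we keep the idea of dividing by a
function that vanishes to high order at the unwanted zeros. A single
linear homotopy replaces the smoothing, interpolation and deformation
steps used there.

\begin{proposition}\label{prop-sphere}
If $\dim X\leq d$, then every homotopy class of maps $X\to\SB^d$
contains a stratified-regular map.
\end{proposition}

\begin{proof}
Given a continuous map $f\colon X\to\SB^d$, choose a polynomial map
$(u,v)\colon X\to\R\times\R^d$ with $|(u,v)-f|<1/2$. By Hardt's theorem
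\cite[Theorem~9.3.2]{BCR}, $\R^d$ is a finite union of semialgebraic
sets over each of which $v$ is semialgebraically a product. The sets of
dimension $d$ among them have dense union, and the fibers over them are
finite because $\dim X\leq d$. After adding a small constant vector to
$v$, we therefore have $|(u,v)-f|<1$ with $Z=v^{-1}(0)$ finite. Split
$Z$ into $Z_+$ and $Z_-$ according to the sign of $u$, which has no zero
on $Z$.

Let $a\geq0$ be a polynomial with zero set $Z_-$. By the \L ojasiewicz
inequality on $X\setminus Z_+$, after replacing $a$ by a power we may
assume that $a/|v|$ tends to $0$ at the points of $Z_-$. Then
\[
g=\frac{(a^2-|v|^2,\;2av)}{a^2+|v|^2}\ \text{ on }X\setminus Z_-,
\qquad g=(-1,0)\ \text{ on }Z_-
\]
is a stratified-regular map into $\SB^d$. The segment from $g(x)$ to
$(u(x),v(x))$ never contains $0$. Indeed, off $Z$ the second components
of its endpoints are positive multiples of $v(x)\neq0$, while on $Z_\pm$
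their first components have the same sign. Hence $g$, $(u,v)$ and $f$
are homotopic as maps into $\R^{d+1}\setminus\{0\}$, and radial
projection completes the proof.
\end{proof}

The following cancellation property is equivalent to
\cite[Corollary~3.14]{KK}. We prove it by the standard perturbation
argument, cf.\ \cite{Sw}.

\begin{lemma}\label{lem-cancel}
Let $\xi$ be a topological $\F$-vector bundle on $X$. If
$\xi\oplus\alpha\cong\beta$ for some stratified-algebraic $\F$-vector
bundles $\alpha$ and $\beta$, then $\xi$ admits a stratified-algebraic
structure.
\end{lemma}

\begin{proof}
There is an injective morphism $\alpha\to\beta$ with cokernel isomorphic
to $\xi$. Write it as a continuous matrix function $A$ with
$A=P_\beta AP_\alpha$, and put $A'=P_\beta BP_\alpha$, where $B$ is a
polynomial map close to $A$. If $B$ is close enough, then $(1-t)A+tA'$
is injective on $\alpha$ for $0\leq t\leq1$, and its cokernels in
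$\beta$ form a vector bundle on $X\times[0,1]$. Consequently, $\xi$ is
isomorphic to the bundle $\beta\cap(\im A')^\perp$, which is
stratified-algebraic by Lemma~\ref{lem-lin}.
\end{proof}

Let $Y=\SB^{d_1}\times\cdots\times\SB^{d_n}$, with a base point chosen
in each factor. For a nonempty subset $I$ of $\{1,\ldots,n\}$, put
$d_I=\sum_{i\in I}d_i$. Let $c_I\colon Y\to\SB^{d_I}$ be the projection
onto $\prod_{i\in I}\SB^{d_i}$ followed by the collapse onto the smash
product of these spheres, which we identify with $\SB^{d_I}$. The last
lemma is a form of the classical stable splitting of a product.

\begin{lemma}\label{lem-split}
The group $K_\F(Y)$ is generated by the trivial line bundle and the
subgroups $c_I^*K_\F(\SB^{d_I})$.
\end{lemma}

\begin{proof}
List the subsets of $\{1,\ldots,n\}$ as $I_0=\varnothing,I_1,I_2,\ldots$
in order of nondecreasing cardinality. Let $Y_t$ be the set of points of
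$Y$ for which the set of coordinates differing from the base points is
one of $I_0,\ldots,I_t$. Each $Y_t$ is closed, and $Y_0$ is a point. For
$t\geq1$, the map $c_{I_t}$ is constant on $Y_{t-1}$ and induces a
homeomorphism $Y_t/Y_{t-1}\to\SB^{d_{I_t}}$.

Let $\kappa\in K_\F(Y)$. After subtracting a multiple of the trivial
line bundle, we may assume that $\kappa$ vanishes on $Y_0$. If $\kappa$
vanishes on $Y_{t-1}$, then $\kappa|_{Y_t}$ is the difference of a
bundle that is trivial over $Y_{t-1}$ and a trivial bundle. It is
therefore pulled back from $Y_t/Y_{t-1}$. Subtracting an element of
$c_{I_t}^*K_\F(\SB^{d_{I_t}})$ thus makes $\kappa$ vanish on $Y_t$.
After finitely many steps we reach $Y_t=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-spheres}]
Choose homotopy equivalences $X_i\to\SB^{d_i}$, and let $h\colon X\to Y$
be their product, where $X=X_1\times\cdots\times X_n$. The fundamental
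class of $X_i$ shows that $\dim X_i\leq d_i$. The map $c_I\circ h$
factors through the projection of $X$ onto $\prod_{i\in I}X_i$, a
compact variety of dimension at most $d_I$. By
Proposition~\ref{prop-sphere}, $c_I\circ h$ is therefore homotopic to a
stratified-regular map $g_I\colon X\to\SB^{d_I}$.

By Lemma~\ref{lem-split} and the theorem of Fossum and Swan, $K_\F(X)$
is generated by the trivial line bundle and the bundles $g_I^*\theta$,
with $\theta$ algebraic on $\SB^{d_I}$. Each $g_I^*\theta$ is
stratified-algebraic, its projection being $P_\theta\circ g_I$. So the
class of any topological $\F$-vector bundle $\xi$ on $X$ equals
$[\beta]-[\alpha]$ for some stratified-algebraic bundles $\alpha$ and
$\beta$. After adding the same trivial bundle to $\alpha$ and $\beta$,
we have $\xi\oplus\alpha\cong\beta$, and Lemma~\ref{lem-cancel} applies.
\end{proof}

\end{document}
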